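\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Counting Stable Equilibria in Network Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ agents play a linear--quadratic game on an undirected network. How many stable equilibria can coexist? The answer is also the largest number of evolutionarily stable strategies of a symmetric $n\times n$ matrix, whose order of growth has been an open problem since 1988. We improve the known bounds on both sides. An unweighted network with 28 agents has at least $80640$ stable equilibria, which raises the lower bound on the \textbf{growth rate} from $1.4933$ to $1.4970$, and a global externality raises it strictly further. For every matrix, symmetric or not, we lower the classical Sperner bound by a factor of order $n$, to $O(2^n/n^{3/2})$. When at most one direction is destabilizing, we prove the exponentially smaller bound $2\varphi^n$, where $\varphi$ is the golden ratio. We do not determine the growth rate itself.
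\end{abstract}

\section{Introduction}

When the actions of neighbors are strong substitutes, a network game has many resting points. Some agents work, others free ride, and history decides who does what. The number of \emph{stable} equilibria measures how much is left to history. We ask how large this number, $U_n$, can be with $n$ agents.

The question is older than the literature on network games. The same number counts the stable polymorphisms at a locus with $n$ alleles, and the strict local maxima of a quadratic form on a simplex. It was raised by \citet{VC88a}. \citet{BCV93} showed that the growth rate $\gamma=\lim_n U_n^{1/n}$ exists, and the best bounds on it that we know of are
\[
15120^{1/24}\approx 1.4933\ \le\ \gamma\ \le\ 2 .
\]
The lower bound is due to \citet{BSU18}. The upper bound comes from Sperner's theorem, which gives $U_n\le\binom{n}{\lfloor n/2\rfloor}$.

Our approach has parallels in the analysis of selfconfirming equilibria by \citet{BPP22}. They sort steady states by the set of active agents, and treat each one as an equilibrium of an \emph{auxiliary game} from which the other agents are absent. They also observe that a steady state survives the addition of a global externality, provided that conjectures about this externality are correct. They do not study how many Nash equilibria can be stable. Auxiliary games also appear when we bound this number from above, and strategic global externalities when we bound it from below.

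\subsection{Introductory example}

Place 15 agents in a grid with 3 rows and 5 columns. Two agents are neighbors if they share a row or a column. For instance, a row may be a region and a column a product. Agent $i$ chooses $a_i\ge0$ and obtains
\begin{equation}\label{eq:intro}
u_i(\ba)=a_i-\tfrac12a_i^2-\delta\, a_i\sum_{j\text{ neighbor of }i}a_j .
\end{equation}
If $\delta>1$, no two neighbors are active in a stable equilibrium. The stable equilibria are then the maximal independent sets of the network, and there are $5\cdot4\cdot3=60$ of them. No network with 15 nodes has more than $3^5=243$ maximal independent sets \citep{MM65}.

Now let $\delta$ be slightly above $1/2$. Competition forces all row totals to be almost equal, and likewise all column totals. Subject to these constraints, a weak force pushes activity to concentrate. A profile almost proportional to
\[
\begin{pmatrix}3&0&0&2&0\\0&3&0&1&1\\0&0&3&0&2\end{pmatrix}
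\]
turns out to be stable, and so are its images under permutations of rows and columns. This gives 360 stable equilibria. The gain comes from the two columns that are shared between rows. Taken alone, a shared column would tip toward one of its two agents. It is held in place by the row totals.

\subsection{Preview of the model and results}

We first show that linear constraints on actions cost no additional agents, because they can be enforced by externalities that vanish when the constraints hold (Proposition~\ref{prop:slice}). We then obtain four bounds.

First, the game \eqref{eq:intro} on a $4\times7$ grid has at least $80640$ stable equilibria when $\delta$ is slightly above $1/2$ (Proposition~\ref{prop:grid}). Hence $\gamma\ge80640^{1/28}>1.4970$. The equilibria are indexed by labeled trees, and the proof needs no computer.

Second, even this bound is not tight. Linking many grids through one global externality creates more stable equilibria than it destroys (Proposition~\ref{prop:strict}).

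Third, suppose that at most one eigenvalue of the network matrix exceeds 1. Then there are at most $2\varphi^n$ stable equilibria, where $\varphi=(1+\sqrt5)/2\approx1.618$ (Proposition~\ref{prop:one}).

Fourth, every game has many auxiliary games to which this bound applies. Averaging over them gives
\[
U_n\le\frac{12+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}
\]
without any restriction on the network (Proposition~\ref{prop:general}). Both upper bounds also hold for the evolutionarily stable strategies of non-symmetric matrices.

These results fall short of solving the problem. We do not determine $\gamma$, and we do not prove that $\gamma<2$.

\bigskip
Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:frame} sets up the model. Section~\ref{sec:local} studies grids, and Section~\ref{sec:global} turns to global externalities and upper bounds. Section~\ref{sec:concl} concludes. Appendix~\ref{app:tools} collects lemmas on quadratic functions and set systems, and Appendix~\ref{app:proofs} proves the propositions.

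\section{Related literature}\label{sec:lit}

The payoff structure is that of \citet{BCZ06}. \citet{BKD14} relate the stable equilibria of such games to the local maxima of a potential, and show that multiplicity is governed by the lowest eigenvalue of the network. Our grids have lowest eigenvalue $-2$, so $\delta=1/2$ is exactly their threshold. With \citet{BPP22} we share the two features described above. We use none of their propositions, and our global externalities, unlike theirs, affect best replies.

\bigskip
In evolutionary game theory, \citet{BC76} observed that the support of one evolutionarily stable strategy cannot contain that of another. This yields the Sperner bound. \citet{VC88b} found further restrictions, among them that a set of $k+1$ strategies contains at most two supports of size $k$. Summing this restriction over $k$ gives a bound of order $2^n/n$, which we lower to $2^n/n^{3/2}$. \citet{Broom00} studies the count as a function of the support size. The lower bound $1.4933$ of \citet{BSU18} comes from a matrix of order 24 with $15120$ stable strategies; see also \citet{BS20}. Our formula returns this same number for the $3\times8$ grid.

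\bigskip
Several tools come from discrete geometry. The profiles in Section~\ref{sec:local} are vertices of central transportation polytopes, and their enumeration is due to \citet{KW68}. What we add is that they are all stable when there are at most four rows. The counting step of Proposition~\ref{prop:one} follows the proof of the upper bound theorem for polytopes by \citet{AK85}, with the inequalities of \citet{Frankl82} and \citet{Tuza87}. The new step is to orient the inactive agents of an equilibrium when there is no polytope. The class of games in that proposition is far from trivial, since quadratic programming with one negative eigenvalue is NP-hard \citep{PV91}. Proposition~\ref{prop:general} refines the random chain argument of \citet{Lubell66}.

\section{Framework}\label{sec:frame}

\subsection{Network games}

The set of agents is $I=\{1,\dots,n\}$. A \textbf{network game} consists of parameters $\alpha_i>0$ and a symmetric real matrix $\bZ$ with zero diagonal. Agent $i$ chooses $a_i\ge0$ and obtains
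\[
u_i(\ba)=\alpha_ia_i-\tfrac12a_i^2+a_i\sum_{j\ne i}z_{ij}a_j .
\]
She is \textbf{active} if $a_i>0$, and the \textbf{support} of $\ba$ is the set of active agents. The game has the potential
\[
\Phi(\ba)=\sum_i\alpha_ia_i-\tfrac12\ba'(\bI-\bZ)\ba .
\]

\begin{definition}
A \textbf{stable equilibrium} is a strict local maximizer of $\Phi$ on $\R^n_+$. We let $U_n$ denote the largest number of stable equilibria of a network game with $n$ agents.
\end{definition}

Since $u_i$ is concave in $a_i$, every stable equilibrium is a Nash equilibrium.

\subsection{Stable equilibria and evolutionary stability}

For $s>0$, let $\Delta_n(s)=\{\bx\in\R^n_+:\sum_ix_i=s\}$, and let $\Delta_n=\Delta_n(1)$. Define $\bM$ by $m_{ij}=(\bI-\bZ)_{ij}/(\alpha_i\alpha_j)$.

\begin{remark}\label{rem:simplex}
The stable equilibria are in bijection, preserving supports, with the strict local minimizers of $\bx'\bM\bx$ on $\Delta_n$ at which $\bx'\bM\bx>0$. Moreover, $U_n$ is the largest number of strict local minimizers that a quadratic form can have on $\Delta_n$.
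\end{remark}

To see this, note that $\ba=\mathbf 0$ is not stable. Write any other profile as $\alpha_ia_i=sx_i$ with $s>0$ and $\bx\in\Delta_n$. Then $\Phi=s-\frac12s^2\bx'\bM\bx$. This has a local maximum in $s$ only if $\bx'\bM\bx>0$, and the maximum is then $1/(2\bx'\bM\bx)$. The bijection follows. Conversely, adding a constant to all entries of a symmetric matrix $\bM$ does not change its local minimizers on $\Delta_n$. We may therefore assume that all entries are positive, and then $\bM$ comes from the game with $\alpha_i=m_{ii}^{-1/2}$.

Now let $\bA$ be any real $n\times n$ matrix. A point $\bx\in\Delta_n$ is an \textbf{evolutionarily stable strategy (ESS)} of $\bA$ if, for every other $\by\in\Delta_n$,
\begin{enumerate}
\item $\by'\bA\bx\le\bx'\bA\bx$;
\item $\by'\bA\bx=\bx'\bA\bx$ implies $\by'\bA\by<\bx'\bA\by$.
\end{enumerate}
For symmetric $\bA$, the ESS's are exactly the strict local maximizers of $\bx'\bA\bx$ on $\Delta_n$ \citep{HS98}. So each stable equilibrium gives an ESS of $\bA=-\bM$, and $U_n$ is the largest number of ESS's of a symmetric matrix of order $n$.

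Our constructions rest on the following observation.

\begin{proposition}\label{prop:slice}
Let $P=\{\bx\in\Delta_n(s):\bB\bx=\bb\}$ for some matrix $\bB$ and vector $\bb$. Every polynomial $f$ of degree at most two has at most $U_n$ strict local minimizers on $P$.
\end{proposition}

The idea is to add to $f$ a large multiple of $\|\bB\bx-\bb\|^2$. In the game, this term is an externality that works through the aggregates $\bB\bx$. It has no marginal effect on anybody when the aggregates equal their target $\bb$.

Taking for $P$ a product of two simplices gives $U_{m+n}\ge U_mU_n$. Thus we recover, by Fekete's lemma, the fact that the \textbf{growth rate}
\begin{equation}\label{eq:gamma}
\gamma=\lim_{n\to\infty}U_n^{1/n}=\sup_nU_n^{1/n}
\end{equation}
is well defined \citep{BCV93}.

\section{Local externalities}\label{sec:local}

The \textbf{$p\times q$ grid game} is the game \eqref{eq:intro} with $n=pq$ agents. They are indexed by a row $r$ and a column $c$, and are neighbors when they share one of the two. Let $P_{p,q}$ be the set of nonnegative $p\times q$ arrays with all row sums equal to $q$ and all column sums equal to $p$.

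Suppose that $q=kp-1$ for an integer $k\ge2$. Choose a tree $T$ whose nodes are the $p$ rows. Assign one column to each of the $p-1$ edges of $T$, and $k-1$ columns to each row, using every column once. The corresponding \textbf{tree profile} $\bv$ is defined as follows.
\begin{itemize}
\item If column $c$ is assigned to row $r$, then $v_{rc}=p$.
\item If column $c$ is assigned to the edge $\{r,r'\}$, delete this edge from $T$. Then $v_{rc}$ is the size of the component containing $r'$, and $v_{r'c}$ is the size of the component containing $r$.
\item All other entries are zero.
\end{itemize}
Each column sums to $p$. Row $r$ receives $(k-1)p$ from its own columns. It receives $p-1$ from the edges at $r$, because the branches at $r$ partition the other rows. Hence $\bv\in P_{p,q}$.

\begin{example}\label{ex:path}
For $p=4$, $q=7$ and the path $1$--$2$--$3$--$4$, one of the $7!$ tree profiles is
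\[
\begin{pmatrix}
4&0&0&0&3&0&0\\
0&4&0&0&1&2&0\\
0&0&4&0&0&2&1\\
0&0&0&4&0&0&3
\end{pmatrix}.
\]
\end{example}

\begin{proposition}\label{prop:grid}
Let $p\in\{2,3,4\}$, $k\ge2$ and $q=kp-1$. There is $\bar\delta>1/2$ such that, for every $\delta\in(1/2,\bar\delta)$, the $p\times q$ grid game has at least
\[
p^{p-2}\,\frac{q!}{((k-1)!)^p}
\]
stable equilibria, one for each tree profile. In particular,
\[
U_{28}\ge80640\qquad\text{and}\qquad\gamma\ge80640^{1/28}>1.4970 .
\]
\end{proposition}

Table~\ref{tab:grid} lists some cases. The $4\times7$ grid beats the earlier bound because $(80640/15120)^6=(16/3)^6>15120$, that is, $80640^{1/28}>15120^{1/24}$.

\begin{table}[h]
\centering
\begin{tabular}{||l|rrrrr||}
\hline
Grid & $2\times3$ & $3\times5$ & $3\times8$ & $\mathbf{4\times7}$ & $4\times11$\\
\hline\hline
Agents $n$ & 6 & 15 & 24 & \textbf{28} & 44\\
Tree profiles $N$ & 6 & 360 & 15120 & \textbf{80640} & 39916800\\
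$N^{1/n}$ & 1.3480 & 1.4805 & 1.4933 & \textbf{1.4970} & 1.4885\\
\hline
\end{tabular}
\caption{Stable equilibria given by Proposition~\ref{prop:grid}. The best case is in bold.}
\label{tab:grid}
\end{table}

The proof attaches to each row $r$ a shadow price $D(r)$, the sum of the distances in $T$ from $r$ to the other rows. If column $c$ is active in row $r$, the inactive agent in row $t$ of that column stays out when
\begin{equation}\label{eq:margin}
v_{rc}+D(t)-D(r)>0 .
\end{equation}
This always holds with at most four rows. It fails with five: along a path, $D$ takes the values $10,7,6,7,10$, and for the column of an end edge the left side of \eqref{eq:margin} can be $1+6-7=0$.

\section{Local and global externalities}\label{sec:global}

\subsection{Stabilizing an unstable equilibrium}

With $m$ separate copies of the $4\times7$ grid we get $80640^m$ stable equilibria. Now put one copy at an equilibrium that is unstable in a single direction, and add a global externality that penalizes deviations of one aggregate from a target. If the aggregate is on target, the externality leaves all first-order conditions unchanged, but it blocks the unstable direction. There are $m$ ways to choose the special copy, while the share of profiles that meet a well-chosen target is at least of order $1/\sqrt m$. For large $m$ the first effect wins.

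\begin{proposition}\label{prop:strict}
For every $m\ge2$, we have $U_{28m}\ge\frac{\sqrt m}{12}\,80640^{m-1}$. Consequently, $\gamma>80640^{1/28}$.
\end{proposition}

The numerical gain is tiny. The point is that copies of the best grid do not attain the growth rate.

\subsection{One destabilizing aggregate}

We now turn to upper bounds, which we state for an arbitrary matrix $\bA$. For a nonempty $J\subseteq I$, let $H_J$ be the space of vectors that vanish outside $J$ and whose entries sum to zero. Let $Q(\bd)=-\bd'\bA\bd$. The \textbf{index} of $J$ is the number of negative eigenvalues of the quadratic form $Q$ on $H_J$. It counts the destabilizing directions of the \textbf{auxiliary game} in which only members of $J$ may be active.

\begin{proposition}\label{prop:one}
Suppose that $J$ has index at most one.
\begin{enumerate}
\item At most $2\varphi^{|J|}$ ESS's of $\bA$ have their support in $J$.
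\item For $1\le k\le|J|$ and $m=|J|-k$, at most $2\binom{k+\lfloor m/2\rfloor}{k}$ of them have a support of size $k$.
\end{enumerate}
In particular, a network game in which at most one eigenvalue of $\bZ$ exceeds $1$ has at most $2\varphi^n$ stable equilibria.
\end{proposition}

\begin{example}
Let $z_{ij}=z^L_{ij}+h_ih_j$ for $i\ne j$, where the local network $\bZ^L$ is symmetric, has zero diagonal and has no eigenvalue above 1. The second term is a global externality through the aggregate $\sum_jh_ja_j$, with weights of any sign and size. The matrix $\bI-\bZ$ is positive semidefinite on the hyperplane where this aggregate is zero. So the last statement of Proposition~\ref{prop:one} applies.
\end{example}

With one destabilizing direction, the equilibria are strictly ordered by a single aggregate. At a given equilibrium, the entry of an inactive agent would move this aggregate up or down, once the active agents have adjusted. We show that every higher equilibrium must activate an agent who pushes it up, and every lower equilibrium an agent who pushes it down. One of these two groups contains at most half of the inactive agents, and this is the source of the exponential saving.

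\subsection{Arbitrary games}

In general the index of $I$ can be large. However, if we add a single agent to the support of an ESS, we always obtain a set of index at most one. Letting agents enter in a random order, we can apply Proposition~\ref{prop:one} to the last auxiliary game of this kind that we meet.

\begin{proposition}\label{prop:general}
The number of ESS's of any real $n\times n$ matrix is at most
\[
\frac{12+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}=O\!\left(\frac{2^n}{n^{3/2}}\right),
\]
where the $o(1)$ term depends only on $n$. In particular, this bounds $U_n$.
\end{proposition}

\section{Conclusion}\label{sec:concl}

We have narrowed the range for the largest number of stable equilibria to
\[
80640^{\lfloor n/28\rfloor}\ \le\ U_n\ \le\ \frac{12+o(1)}{n}\binom{n}{\lfloor n/2\rfloor},
\]
and we have shown that the exponential rate on the left is not tight. The lower bound needs nothing more than an unweighted network of substitutes, just past the threshold at which equilibrium ceases to be unique.

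The gap remains exponential. All the points that we construct are vertices of polytopes with at most $n$ facets, and such polytopes have $O(\varphi^n)$ vertices \citep{McM70}. Proposition~\ref{prop:one} gives the same rate for games that need not come from a polytope. This suggests that $\gamma\le\varphi$, but we have no proof. With two or more destabilizing directions the equilibria are no longer ordered by one aggregate, and our argument does not apply.

\appendix

\section{Quadratic functions and set systems}\label{app:tools}

\begin{lemma}\label{lem:balls}
Let $F$ be a polynomial of degree at most two, and let $K_1,\dots,K_N$ be disjoint closed balls in $\R^n$. Suppose that each $K_l$ contains a point of $\Delta_n(s)$ at which $F$ is strictly smaller than at every point of $\Delta_n(s)\cap\partial K_l$. Then $U_n\ge N$.
\end{lemma}

\noindent\textbf{Proof.} Multiply the linear and constant terms of $F$ by the appropriate powers of $\sum_ix_i/s$. This shows that $F$ agrees on $\Delta_n(s)$ with a quadratic form. By compactness, the hypothesis survives small perturbations of this form. We may therefore assume that the form is nondegenerate on $H_S$ for every $S$ with $|S|\ge2$, since this holds outside finitely many proper algebraic sets.

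The relative interior of each face of $\Delta_n(s)$ then contains at most one critical point, so there are finitely many local minimizers. A local minimizer that is not strict is a limit of other local minimizers. Hence all are strict. There is one in the interior of each $K_l$, and Remark~\ref{rem:simplex} applies. \hfill$\blacksquare$

\begin{lemma}\label{lem:cert}
Let $P=\{\bx\in\R^n_+:\bB\bx=\bb\}$, and let $\bv\in P$ have support $S$. Suppose that the columns of $\bB$ indexed by $S$ are linearly independent. Suppose also that some vector $\mathbf g$ in the row space of $\bB$ satisfies $g_i=v_i$ for $i\in S$ and $g_i>0$ for $i\notin S$. Then $\bv$ is a strict local maximizer of $\|\bx\|^2$ on $P$.
\end{lemma}

\noindent\textbf{Proof.} Take $\bx\in P$ and let $\bd=\bx-\bv$. Since $\bB\bd=\mathbf0$, we have $\mathbf g'\bd=0$, and so
\[
\bv'\bd=(\bv-\mathbf g)'\bd=-\sum_{i\notin S}g_ix_i .
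\]
By linear independence, $\bd$ is a linear function of its entries outside $S$, which are the numbers $x_i\ge0$. Thus $\bv'\bd\le-\kappa\|\bd\|$ for a constant $\kappa>0$. Therefore
\[
\|\bx\|^2-\|\bv\|^2\le-2\kappa\|\bd\|+\|\bd\|^2,
\]
which is negative for small $\bd\ne\mathbf0$. \hfill$\blacksquare$

\bigskip
The next lemma is standard. We include the short proof.

\begin{lemma}\label{lem:ess}
Let $\bx$ be an ESS of $\bA$ with support $S$.
\begin{enumerate}
\item $Q$ is positive definite on $H_S$.
\item If $\by\ne\bx$ is another ESS, then $Q(\by-\bx)<0$.
\end{enumerate}
Consequently, the support of one ESS never contains the support of another.
\end{lemma}

\noindent\textbf{Proof.} The first ESS condition implies that $(\bA\bx)_i$ is constant on $S$. So $\bd'\bA\bx=0$ for every $\bd\in H_S$. For $\bd\ne\mathbf0$ and small $t>0$, the second condition applied to $\bx+t\bd$ gives $t\,\bd'\bA(\bx+t\bd)<0$. Hence $Q(\bd)>0$.

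Next,
\[
-Q(\by-\bx)=(\bx'\bA\bx-\by'\bA\bx)+(\by'\bA\by-\bx'\bA\by).
\]
Both terms are nonnegative, because both points are ESS's. If the first is zero, the second ESS condition for $\bx$ makes the second negative, a contradiction. This proves point 2.

Finally, if the support of $\by$ were contained in $S$, then $\by-\bx\in H_S$ and the two points would conflict. \hfill$\blacksquare$

\bigskip
We also use the skew version of Bollob\'as's theorem.

\begin{lemma}[\citealp{Frankl82}]\label{lem:skew}
Let $(S_1,E_1),\dots,(S_N,E_N)$ be pairs of finite sets with $|S_i|\le k$, $|E_i|\le l$ and $S_i\cap E_i=\emptyset$. If $E_i\cap S_j\ne\emptyset$ whenever $i<j$, then $N\le\binom{k+l}{k}$.
\end{lemma}

\section{Proofs of Propositions}\label{app:proofs}

\subsection*{Proposition \ref{prop:slice}}

\textbf{Proof.} Let $\bv^1,\dots,\bv^N$ be strict local minimizers of $f$ on $P$. Choose disjoint closed balls $K_l$ centered at $\bv^l$, such that $f>f(\bv^l)$ on $(P\cap K_l)\setminus\{\bv^l\}$.

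The points of $\Delta_n(s)\cap\partial K_l$ at which $f\le f(\bv^l)$ form a compact set that misses $P$. On this set $\|\bB\bx-\bb\|$ is bounded away from zero. Hence, for all large $L$ and every $l$,
\begin{equation}\label{eq:penalty}
f(\bx)+L\|\bB\bx-\bb\|^2>f(\bv^l)\qquad\text{for all }\bx\in\Delta_n(s)\cap\partial K_l .
\end{equation}
Lemma~\ref{lem:balls}, applied to the left side, gives $N\le U_n$. \hfill$\blacksquare$

\subsection*{Proposition \ref{prop:grid}}

\textbf{Proof.} Let $\bB$ map an array to the list of its row sums and column sums. Let $\bb$ list the values $q$ for the rows and $p$ for the columns. We view each agent as an edge of the complete bipartite graph on rows and columns, so that $\bB$ is the incidence matrix of this graph.

\medskip
\textbf{First, we count the tree profiles.} By Cayley's formula there are $p^{p-2}$ trees $T$. For each of them there are $q!/((k-1)!)^p$ assignments of the columns. The support of a tree profile reveals both the tree and the assignment, so these profiles are distinct. For $p=4$ and $k=2$ there are $16\cdot7!=80640$ of them.

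\medskip
\textbf{Second, each tree profile $\bv$ is a strict local maximizer of $\|\bx\|^2$ on $P_{p,q}$.} The support of $\bv$ is obtained from $T$ by subdividing each edge with its column and attaching the other columns as leaves. It is a spanning tree of the bipartite graph. The corresponding columns of $\bB$ are therefore linearly independent.

Let column $c$ be assigned to the edge $\{r,r'\}$. Moving from $r'$ to $r$ raises by one the distance to each row on the side of $r'$, and lowers by one the distance to each row on the side of $r$. Thus $D(r)-D(r')=v_{rc}-v_{r'c}$. It follows that, for every column $c$, the number $\mu_c=v_{rc}-D(r)$ is the same for all rows $r$ with $v_{rc}>0$. The vector with entries $g_{tc}=D(t)+\mu_c$ lies in the row space of $\bB$ and equals $\bv$ on the support. It remains to show that it is positive, which is condition \eqref{eq:margin}.

The possible trees and the values of $D$ are the following:
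\[
\text{edge: }(1,1),\qquad\text{3-path: }(3,2,3),\qquad\text{4-path: }(6,4,4,6),\qquad\text{4-star: }(3;5,5,5).
\]
In each case the values of $D$ differ by less than $p$. So \eqref{eq:margin} holds for a column assigned to a row, where $v_{rc}=p$. In each case, moreover, every edge has an endpoint $r$ at which $D$ is minimal. For the column assigned to that edge we get $g_{tc}\ge v_{rc}\ge1$ for all $t$. Lemma~\ref{lem:cert} now applies.

\medskip
\textbf{Third, we pass to the game.} Let $\bG$ be the adjacency matrix of the grid, so that $\bM=\bI+\delta\bG$. We have $\|\bB\bx\|^2=2\|\bx\|^2+\bx'\bG\bx$. With $\varepsilon=2-1/\delta>0$, this gives
\[
\bx'\bM\bx=\delta\left(\|\bB\bx\|^2-\varepsilon\|\bx\|^2\right).
\]
On $\Delta_n(pq)$ the inner product $\bb'\bB\bx$ is constant. So on this simplex $\bx'\bM\bx$ equals, up to an additive constant and a positive factor,
\[
-\|\bx\|^2+\varepsilon^{-1}\|\bB\bx-\bb\|^2 .
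\]

Around the tree profiles choose disjoint balls as in the proof of Proposition~\ref{prop:slice}, with $f=-\|\bx\|^2$. Take them so small that the positive entries of each center stay positive on its ball. Fix a tree profile $\bv$ with ball $K$. By \eqref{eq:penalty}, for small $\varepsilon$ every minimizer $\bx$ of $\bx'\bM\bx$ on $\Delta_n(pq)\cap K$ lies in the interior of $K$.

The support of such an $\bx$ contains the spanning tree that supports $\bv$. If it contained another edge, it would contain a cycle. Alternating $+1$ and $-1$ along this cycle gives a vector $\bd$ with $\bB\bd=\mathbf0$ and $\bd'\bM\bd<0$. Since $\bx\pm t\bd$ is feasible for small $t$, this contradicts minimality. So $\bx$ has the same support as $\bv$.

For small $\varepsilon$, the matrix $\bM$ is positive definite on the vectors supported on this tree, because $\bB$ is injective on them. Hence the minimizer in $K$ is unique, and it is a strict local minimizer on $\Delta_n(pq)$. Its value is positive because $\bM$ is nonnegative with unit diagonal. By Remark~\ref{rem:simplex}, after rescaling, it is a stable equilibrium.

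There are finitely many tree profiles, so one $\bar\delta$ works for all of them. The bound on $\gamma$ follows from \eqref{eq:gamma}. \hfill$\blacksquare$

\subsection*{Proposition \ref{prop:strict}}

\textbf{Proof.} Write $N=80640$, and consider the point
\[
\bw=\begin{pmatrix}
1/2&1/2&1&1&4&0&0\\
7/2&7/2&0&0&0&0&0\\
0&0&3&0&0&4&0\\
0&0&0&3&0&0&4
\end{pmatrix}\in P_{4,7}.
\]
Let $\lambda=(0,3,2,2)$ and $\mu=(\frac12,\frac12,1,1,4,2,2)$. The numbers $\lambda_r+\mu_c$ are all positive, and they equal $w_{rc}$ on the support of $\bw$. This support contains exactly one cycle, formed by the four entries in the upper left corner.

The entry $v_{11}$ of a tree profile is an integer between 0 and 4. Draw $m-1$ tree profiles independently and uniformly. The sum of their $(1,1)$ entries has variance at most $4m$. By Chebyshev's inequality, with probability at least $3/4$ it lies within $4\sqrt m$ of its mean. This range contains at most $9\sqrt m$ integers. So there is an integer $\sigma$ such that at least $N^{m-1}/(12\sqrt m)$ sequences of $m-1$ tree profiles have sum $\sigma$.

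Define
\[
P=\Big\{(\bx^1,\dots,\bx^m)\in(P_{4,7})^m:\ \sum_{l=1}^mx^l_{11}=\sigma+\tfrac12\Big\}.
\]
Inserting $\bw$ at any of $m$ positions into any of the sequences above gives a point of $P$. These points are distinct, and there are at least $\sqrt m\,N^{m-1}/12$ of them.

Each of them satisfies the hypotheses of Lemma~\ref{lem:cert}. For $\mathbf g$ we use $\lambda_r+\mu_c$ in the copy that plays $\bw$, and the vectors from the previous proof in the other copies. The global constraint receives multiplier zero. For linear independence, take a vector supported on the support of the point, with zero row and column sums in every copy. It vanishes in the copies that play tree profiles. In the remaining copy it is a multiple of the alternating vector on the cycle. That cycle passes through the entry $(1,1)$, so the global constraint forces the multiple to be zero.

Thus all these points are strict local minimizers of $-\|\bx\|^2$ on $P\subseteq\Delta_{28m}(28m)$. Proposition~\ref{prop:slice} gives the bound on $U_{28m}$. For $m>144N^2$ this bound exceeds $N^m$, and \eqref{eq:gamma} yields $\gamma>N^{1/28}$. \hfill$\blacksquare$

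\subsection*{Proposition \ref{prop:one}}

\textbf{Proof.} Let $\mathcal X$ be the set of ESS's with support in $J$. We may assume that $|\mathcal X|\ge2$. By Lemma~\ref{lem:ess}, $Q$ then has exactly one negative eigenvalue on $H_J$. Let $\tau$ be the inner product with a corresponding eigenvector, viewed as a linear function on $\R^n$. Then
\begin{equation}\label{eq:time}
\bd\in H_J\text{ and }Q(\bd)<0\quad\Longrightarrow\quad\tau(\bd)\ne0 .
\end{equation}
By Lemma~\ref{lem:ess} again, $\tau$ takes distinct values at distinct points of $\mathcal X$.

\medskip
\textbf{First, we orient the inactive agents.} Fix $\bx\in\mathcal X$ with support $S$. Since $Q$ is positive definite on $H_S$, there is a linear projection $\pi:H_J\to H_S$ that is orthogonal for the symmetric bilinear form of $Q$. The linear function $\bd\mapsto\tau(\bd-\pi\bd)$ vanishes on $H_S$. This space is the kernel of the map $\bd\mapsto(d_j)_{j\in J\setminus S}$ on $H_J$. Hence there are numbers $c_j$ with
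\[
\tau(\bd-\pi\bd)=\sum_{j\in J\setminus S}c_jd_j\qquad\text{for all }\bd\in H_J .
\]
Let $E^+(\bx)$ be the set of $j\in J\setminus S$ with $c_j>0$, and $E^-(\bx)$ the set of those with $c_j<0$.

Take another $\by\in\mathcal X$ and let $\bd=\by-\bx$. For $t\in[0,1]$, orthogonality gives
\[
Q(\bd-t\pi\bd)=Q(\bd)-(2t-t^2)\,Q(\pi\bd)\le Q(\bd)<0 .
\]
By \eqref{eq:time}, $\tau(\bd-t\pi\bd)$ does not vanish on $[0,1]$. It therefore has the same sign at $t=0$ and at $t=1$. Since $d_j=y_j$ for $j\notin S$, the numbers $\tau(\by)-\tau(\bx)$ and $\sum_{j\in J\setminus S}c_jy_j$ have the same nonzero sign. As $\by$ is nonnegative, we conclude that
\begin{equation}\label{eq:meet}
\begin{aligned}
\tau(\by)>\tau(\bx)&\ \Longrightarrow\ \text{the support of $\by$ meets }E^+(\bx),\\
\tau(\by)<\tau(\bx)&\ \Longrightarrow\ \text{the support of $\by$ meets }E^-(\bx).
\end{aligned}
\end{equation}

\medskip
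\textbf{Second, we count.} For each choice of sign, let $\mathcal X^\pm$ be the set of $\bx\in\mathcal X$ with $|E^\pm(\bx)|\le(|J|-|S|)/2$, where $S$ is the support of $\bx$. The sets $E^+(\bx)$ and $E^-(\bx)$ are disjoint subsets of $J\setminus S$, so $\mathcal X=\mathcal X^+\cup\mathcal X^-$. Replacing $\tau$ by $-\tau$ exchanges the two classes. It is thus enough to bound $\mathcal X^+$ by half of each claimed number.

For point 1, form a random set $R\subseteq J$ by including each element independently with probability $1/\varphi$. Note that $1-1/\varphi=1/\varphi^2$. For $\bx\in\mathcal X^+$, consider the event that $R$ contains $S$ and misses $E^+(\bx)$. Its probability is
\[
\varphi^{-|S|-2|E^+(\bx)|}\ge\varphi^{-|J|}.
\]
By \eqref{eq:meet}, these events are pairwise disjoint. Hence $|\mathcal X^+|\le\varphi^{|J|}$.

For point 2, list the elements of $\mathcal X^+$ with support size $k$ in increasing order of $\tau$. By \eqref{eq:meet}, the pairs $(S,E^+(\bx))$ satisfy the hypotheses of Lemma~\ref{lem:skew} with $l=\lfloor m/2\rfloor$. So there are at most $\binom{k+\lfloor m/2\rfloor}{k}$ of them.

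\medskip
For the last statement, $\bM$ is congruent to $\bI-\bZ$ and so has at most one negative eigenvalue. The same holds for its restriction to $H_I$. Now apply point 1 to $\bA=-\bM$ and $J=I$, and use Remark~\ref{rem:simplex}. \hfill$\blacksquare$

\subsection*{Proposition \ref{prop:general}}

\textbf{Proof.} By Lemma~\ref{lem:ess}, distinct ESS's have distinct supports, and an ESS with full support is the only one. We may thus assume that all supports have size at most $n-1$. There are at most $(3/2^{2/3})^n<1.89^n$ sets of size less than $n/3$, which is negligible. Let $\mathcal F$ be the family of supports of size at least $n/3$.

Order $I$ uniformly at random, and let $J_t$ be the set of the first $t$ elements. Say that $S\in\mathcal F$ is \emph{caught} if $S\subseteq J_{|S|+1}$. Let $X$ be the number of caught sets. A set of size $k$ is caught with probability $(n-k)/\binom n{k+1}=(k+1)/\binom nk$. Therefore
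\begin{equation}\label{eq:EX}
\mathbb E[X]=\sum_{S\in\mathcal F}\frac{|S|+1}{\binom n{|S|}} .
\end{equation}

If $X>0$, let $t^*$ be the largest $t$ such that $J_t$ contains a member of $\mathcal F$ of size $t-1$. Fix a set $J$ of size $u$ such that the event $\{X>0,\ t^*=u,\ J_u=J\}$ has positive probability, and condition on this event. It is determined by the sets $J_u,J_{u+1},\dots,J_n$. So the order within $J$ is still uniform. Every caught set is a proper subset of $J$, and a given proper subset $S\in\mathcal F$ of size $k$ is caught with conditional probability $(k+1)/\binom uk$.

The set $J$ contains a support $S_0$ of size $u-1$. By Lemma~\ref{lem:ess}, $Q$ is positive definite on $H_{S_0}$, which has codimension one in $H_J$. Thus $J$ has index at most one, and Proposition~\ref{prop:one} applies. Write $k=u-m$. From $k\ge n/3\ge u/3$ we get $1\le m\le2u/3$. Moreover, $k+1\le u$ and
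\[
\frac{\binom{k+\lfloor m/2\rfloor}{k}}{\binom{k+m}{k}}=\prod_{i=\lfloor m/2\rfloor+1}^{m}\frac{i}{k+i}\le\Big(\frac mu\Big)^{\lceil m/2\rceil}.
\]
The conditional expectation of $X$ is therefore at most
\[
2u\sum_{1\le m\le2u/3}\Big(\frac mu\Big)^{\lceil m/2\rceil}
\le2+4+\frac2u\sum_{m\ge3}m^2\Big(\frac23\Big)^{\lceil m/2\rceil-2}.
\]
The series converges and $u>n/3$. Hence $\mathbb E[X]\le6+C/n$ for an absolute constant $C$.

Finally, for every $k$,
\[
\frac1{k+1}\binom nk=\frac1{n+1}\binom{n+1}{k+1}\le\frac2{n+1}\binom n{\lfloor n/2\rfloor}.
\]
Combining this with \eqref{eq:EX}, we obtain
\[
|\mathcal F|\le\Big(6+\frac Cn\Big)\frac2{n+1}\binom n{\lfloor n/2\rfloor},
\]
which proves the claim. \hfill$\blacksquare$

\end{document}
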